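\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\srk}{\operatorname{srk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Sg}{\mathfrak{S}}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\numberwithin{equation}{section}

\begin{document}
\title[Moment polytopes and $G$-stable rank]{Moment polytopes and
  $G$-stable rank in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $K$ be a perfect field. H. Derksen defined the $G$-stable rank
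  of a tensor over $K$. He showed in characteristic $0$ that it is
  supermultiplicative for the Kronecker product, and he conjectured
  the same in positive characteristic. We prove the conjecture. It is
  deduced from a stronger result, valid in every characteristic: the
  moment polytope of a Kronecker product contains all products of
  points of the moment polytopes of the factors.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, let $k \ge 2$, and let $V_1,\dots,V_k$ be finite
dimensional vector spaces over $K$. By a \emph{tensor} we mean a
non-zero multilinear form $t$ on $V_1 \times \cdots \times V_k$. If
$e = (e_{i,a})$ consists of an ordered basis of each $V_i$, the
\emph{support} $\supp(t,e)$ is the set of all $(a_1,\dots,a_k)$ with
$t(e_{1,a_1},\dots,e_{k,a_k}) \ne 0$. For a $k$-tuple $\alpha$ of
positive real numbers, put
\begin{equation}
  \label{eq:rank}
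  \rk_\alpha(t) = \inf \sum_i \alpha_i \sum_a w_{i,a},
\end{equation}
the infimum being taken over all $e$ and all real numbers
$w_{i,a} \ge 0$ such that $\sum_i w_{i,a_i} \ge 1$ on $\supp(t,e)$.
When $K$ is perfect, this is the \emph{$G$-stable rank} of H. Derksen;
cf. \cite[Theorem 2.4]{Der}. It includes the non-commutative rank of a
space of matrices as a special case. For $\alpha = (1,\dots,1)$ it is
related to the slice rank by
$\frac{2}{k}\srk(t) \le \rk_\alpha(t) \le \srk(t)$, and Derksen used it
in characteristic $3$ to bound the size of cap sets.

If $t'$ is a tensor on $V_1' \times \cdots \times V_k'$, the
\emph{Kronecker product} $t \boxtimes t'$ is the tensor on the spaces
$V_i \otimes V_i'$ whose value at $(v_i \otimes v_i')_i$ is
$t(v_1,\dots,v_k)\,t'(v_1',\dots,v_k')$. Derksen proved that the
$G$-stable rank is supermultiplicative for this product in
characteristic $0$, and he conjectured that this remains true over
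perfect fields of positive characteristic \cite[\S 1.3]{Der}.

The result in characteristic $0$ reflects a property of moment
polytopes. Suppose that $K$ is algebraically closed, put
$G = \prod_i \GL(V_i)$, and let $R_d(t)$ be the part of degree $d$ in
the coordinate ring of the closure of the orbit $Gt$. The weight
$\lambda$ of a highest weight vector in $R_d(t)$ is a $k$-tuple of
partitions of $d$. The \emph{moment polytope} $\Delta(t)$ is the
closure of the set of all the resulting points $\lambda/d$, for
$d \ge 1$. Thus a point $x$ of $\Delta(t)$ is an array whose rows
$x_1,\dots,x_k$ are non-increasing probability vectors. Given two such
arrays, write $x \otimes x'$ for the array whose $i$-th row lists the
products $x_{i,a}x'_{i,b}$ in non-increasing order.

Over the complex numbers, a theorem of D. Mumford \cite[Appendix]{Ness}
identifies the points of $\Delta(t)$ with the spectra of the Hermitian
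marginals of the tensors in $\overline{Gt}$; see \cite{CVZ,SDW} for
this description and its uses. Since marginals multiply,
$\Delta(t \boxtimes t')$ contains $x \otimes x'$ whenever
$x \in \Delta(t)$ and $x' \in \Delta(t')$. In positive characteristic
there are no such marginals, and it is remarked in \cite[\S 3.1]{CLZ}
that even the case of Kronecker powers and uniform rows is not known
there. J. Alman, B. Li and K. Pratt \cite{ALP} have obtained
multiplicativity results over any field for certain invariants of
tensors of order three; these involve only two of the three spaces, so
that the theory of quiver representations applies. Q. Chen \cite{Chen}
has proved an approximate form of supermultiplicativity for the slice
rank, again in order three.

Our result is the following:
\begin{theorem}
  \label{theorem:main}
  Let $t$ and $t'$ be tensors of the same order $k$ over a field $K$
  of any characteristic.
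  \begin{enumerate}
  \item Suppose that $K$ is algebraically closed. If $x \in \Delta(t)$
    and $x' \in \Delta(t')$, then
    $x \otimes x' \in \Delta(t \boxtimes t')$.
  \item Suppose that $K$ is perfect. For all $k$-tuples $\alpha,\beta$
    of positive real numbers,
    \begin{equation*}
      \rk_{\alpha\beta}(t \boxtimes t') \ge \rk_\alpha(t)\rk_\beta(t'),
    \end{equation*}
    where $\alpha\beta = (\alpha_1\beta_1,\dots,\alpha_k\beta_k)$.
  \end{enumerate}
\end{theorem}

Part (2) is Derksen's conjecture. It gives in particular
$\srk(t \boxtimes t') \ge \frac{4}{k^2}\srk(t)\srk(t')$, in every order
and over every perfect field.

The proof rests on an idea which G. McNinch \cite{McN} used to study
completely reducible Lie subalgebras; see also \cite{Hes,BMRT}. One
applies the instability theorem of G. Kempf and G. Rousseau to a
\emph{basis} of a subspace. The parabolic subgroup so obtained does not
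depend on the basis, and hence it contains every element which
preserves the subspace. We use this to bound from below the rank of a
tensor with symmetries (Proposition \ref{prop:symmetry}). Although
$t \boxtimes t'$ may have no useful symmetry, its $D$-th Kronecker
power is preserved by two commuting copies of the symmetric group
$\Sg_D$. We must therefore encode a point of $\Delta(t)$ by
$\Sg_D$-submodules of the spaces $V_i^{\otimes D}$, all of whose
non-zero quotients are large. In characteristic $0$, Schur--Weyl
duality does this, as in \cite{KW,CVZ}. In characteristic $p$, a
highest weight vector need not lift from a symmetric power to a tensor
power. It does lift after tensoring with a Steinberg module -- a device
going back to W. Haboush \cite{Hab} -- and the essential point is that
one Steinberg module then serves for all powers of that vector
(Proposition \ref{prop:witness}).

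If \eqref{eq:rank} is taken as the definition over an imperfect field,
then Theorem \ref{theorem:main}(2) fails. To see this, let
$L = K(\theta)$ be purely inseparable of degree $p$ over $K$, let
$\varphi$ be a non-zero linear form on $L$, and put
$t(u,v,w) = \varphi(uvw)$. Take $\alpha = \beta = (1,1,1)$. Given bases
and numbers $w_{i,a}$ as in \eqref{eq:rank}, fix the third argument of
$t$ to be a basis vector for which $w_{3,a}$ is least. The resulting
bilinear form is non-degenerate, so its support contains the graph of a
permutation. Summing over that graph gives $\sum w_{i,a} \ge p$; thus
$\rk_\alpha(t) \ge p$. On the other hand,
$L \otimes_K L = L[\epsilon]/(\epsilon^p)$ has the basis
$\theta^j\epsilon^a$ with $0 \le j,a < p$, and on the support of
$t \boxtimes t$ the three exponents of $\epsilon$ have sum at most
$p-1$. Assign to $\theta^j \epsilon^a$ the number
$\frac13 + \delta(\frac{p-1}{3} - a)$, with $\delta>0$ small. This
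shows that
$\rk_\alpha(t \boxtimes t) \le p^2 - \delta p^2(p-1)/2 < p^2$.

\section{Preliminaries}

Until the proof of Theorem \ref{theorem:main}(2), the field $K$ is
algebraically closed. Write $n_i = \dim V_i$ and
$\V = V_1 \otimes \cdots \otimes V_k$. Then $t \in \V^*$, and
$\Sym^d\V$ is the space of forms of degree $d$ on $\V^*$. Modules for
algebraic groups are rational and finite dimensional.

A Borel subgroup $B$ of $G$ is the stabilizer of a full flag in each
$V_i$. A system $e$ of ordered bases is \emph{adapted} to $B$ if its
initial segments span the members of these flags; every maximal torus
of $B$ is diagonal in some adapted system. The characters of $B$ are
identified with the integer arrays $\lambda = (\lambda_{i,a})$, and
$K_\lambda$ denotes the corresponding one dimensional $B$-module. We
call $\lambda$ \emph{dominant} if its rows are non-increasing. A
highest weight vector in a $G$-module is a $B$-eigenvector; its weight
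is dominant. Finally, $H(y) = -\sum_a y_a \log y_a$ is the entropy of a
probability vector $y$, the logarithm being the natural one.

\subsection{Optimal parabolic subgroups}

Let $z$ be a non-zero vector in a $G$-module. For a cocharacter
$\gamma$ of $G$, write $m(z,\gamma)$ for the least weight of $\gamma$
which occurs in $z$. The parabolic subgroup $P(\gamma)$ attached to
$\gamma$ preserves, in each $G$-module and for each $j$, the sum of the
$\gamma$-weight spaces of weight at least $j$. Hence $m(z,\gamma)$ is
unchanged when $\gamma$ is replaced by a $P(\gamma)$-conjugate.

Say that $z$ is \emph{unstable} if $m(z,\gamma) > 0$ for some $\gamma$.
If $z$ is not unstable, then some homogeneous $G$-invariant polynomial
of positive degree is non-zero at $z$. This follows from the
Hilbert--Mumford criterion \cite[Theorem 1.4]{Kem} together with the
geometric reductivity of $G$ \cite{Hab}.

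Let $\|\gamma\|$ be the Euclidean length of the list of weights of
$\gamma$ on $\bigoplus_i V_i$.

\begin{theorem}[Kempf {\cite[Theorem 3.4]{Kem}}, Rousseau \cite{Rou}]
  \label{theorem:kempf}
  If $z$ is unstable, then $m(z,\gamma)/\|\gamma\|$ attains a maximum
  on the non-trivial cocharacters of $G$. All cocharacters $\gamma$ at
  which it does so have the same parabolic subgroup $P(\gamma)$.
\end{theorem}

We denote this subgroup by $P_z$. Evidently $P_{gz} = gP_zg^{-1}$ for
$g \in G$.

\subsection{Moment polytopes}

The space $R_d(t)$ is the quotient of $\Sym^d\V$ by the forms which
vanish on $Gt$. Say that $t$ \emph{attains} the array $x$ if, for some
$d \ge 1$, there is a highest weight vector of weight $dx$ in $R_d(t)$.
Thus $\Delta(t)$ is the closure of the set of attained arrays; it is
compact and non-empty. Let $\Omega(t,e)$ be the convex set of all
arrays whose rows are the $k$ marginals of a probability distribution
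on $\supp(t,e)$.

In characteristic $0$, the following description is due to M. Franz
\cite{Fra}. The proof uses the ``shifting trick'' of \cite{Ness,Bri}.

\begin{prop}
  \label{prop:criterion}
  Let $x$ be a rational array whose rows are non-increasing
  probability vectors. The following are equivalent:
  \begin{enumerate}
  \item[(a)] $t$ attains $x$.
  \item[(b)] There is a Borel subgroup $B$ such that
    $x \in \Omega(t,e)$ for every $e$ adapted to $B$.
  \item[(c)] There are a Borel subgroup $B$, an integer $d \ge 1$, and
    a $B$-eigenvector $f \in \Sym^d\V$ of weight $dx$ with
    $f(t) \ne 0$.
  \end{enumerate}
  When these conditions hold, the Borel subgroups as in {\rm (b)}
  include a dense open subset of the variety of all Borel subgroups.
\end{prop}

\begin{proof}
  Assume (a), and let $\bar f \in R_d(t)$ be a $B$-eigenvector of
  weight $dx$. For all $g$ in a dense open subset of $G$, the
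  $gBg^{-1}$-eigenvector $g\bar f$ is non-zero at $t$. So both (b) and
  the last assertion will follow if we verify (b) for $B$ under the
  assumption $\bar f(t) \ne 0$. Let $e$ be adapted to $B$, and lift
  $\bar f$ to a vector $f \in \Sym^d\V$ of weight $dx$ for the diagonal
  torus. Write $f$ as a polynomial in the vectors
  $e_{1,a_1} \otimes \cdots \otimes e_{k,a_k}$. One of its monomials is
  non-zero at $t$. The $d$ factors of that monomial are indexed by
  elements of $\supp(t,e)$, and giving each factor the mass $1/d$
  yields a distribution with marginals $x$.

  Assume (b). Choose $d$ so that $\lambda = dx$ is integral, and let
  $v$ be a $B$-eigenvector of weight $\lambda$ in some $G$-module. We
  claim that $z = t^{\otimes d} \otimes v$ is not unstable. Let
  $\gamma$ be a cocharacter. Since $P(\gamma) \cap B$ contains a
  maximal torus of $G$, in computing $m(z,\gamma)$ we may suppose that
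  $\gamma$ is diagonal in a system $e$ adapted to $B$. Let $w_{i,a}$ be
  its weights on the dual bases. Since $x \in \Omega(t,e)$, we have
  \begin{equation*}
    m(z,\gamma) = d \min_{\supp(t,e)} \sum_i w_{i,a_i}
    - d \sum_{i,a} x_{i,a}w_{i,a} \le 0,
  \end{equation*}
  as claimed. Thus there is an invariant $F$, homogeneous of some
  degree $s > 0$, with $F(z) \ne 0$. The form
  $f(\tau) = F(\tau^{\otimes d} \otimes v)$ on $\V^*$ has degree $ds$
  and is non-zero at $t$. For $b \in B$ we have
  $f(b^{-1}\tau) = F(\tau^{\otimes d} \otimes bv) = \lambda(b)^s f(\tau)$.
  This proves (c), and (c) plainly implies (a).
\end{proof}

The $i$-th \emph{radical} of $t$ consists of the $v \in V_i$ such that
$t$ vanishes whenever its $i$-th argument is $v$. The tensor is
\emph{concise} if all its radicals are zero. Restricting $t$ to
complements of the radicals gives a concise tensor $t_0$, which up to
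isomorphism is independent of the complements. Call a probability
vector \emph{regular} if it is strictly decreasing and its entries are
positive, and call an array regular if its rows are so. When comparing
arrays of different sizes, we extend the rows by zeros.

\begin{lem}
  \label{lem:regular}
  Let $t$ be a tensor.
  \begin{enumerate}
  \item A rational convex combination of arrays attained by $t$ is
    attained by $t$.
  \item An array attained by a non-zero restriction of $t$ to
    subspaces of the $V_i$ is attained by $t$.
  \item Every array attained by $t$ is attained by $t_0$.
  \item If $t$ is concise, the regular attained arrays are dense in
    $\Delta(t)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Since $Gt$ is irreducible, $\bigoplus_d R_d(t)$ is a domain. So a
  product of $B$-eigenvectors is a $B$-eigenvector, and (1) follows.
  For (2), use condition (c) of Proposition \ref{prop:criterion}, and
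  extend the flags in the subspaces to flags in the $V_i$.

  For (3), the last assertion of that Proposition allows us to choose
  $B$ as in (b) so that, for each $i$, some member $U_i$ of the $i$-th
  flag is a complement to the $i$-th radical. Any adapted basis of
  $U_i$ extends to an adapted basis of $V_i$ by vectors of the radical,
  and this does not enlarge the support. Hence (b) holds for the
  restriction of $t$ to the $U_i$.

  For (4), fix $i$ and $1 \le a \le n_i$, and let $\bar t$ be obtained
  from $t$ by replacing $V_i$ with a subspace $U$ of dimension $a$.
  View a tensor on these spaces as a matrix with $a$ rows, indexed by a
  basis of $U$. The $a \times a$ minors span a submodule of the forms
  of degree $a$, on which $\GL(U)$ acts by the determinant. Since $t$
  is concise, the matrix of $\bar t$ has rank $a$, so that this
  submodule has non-zero image in $R_a(\bar t)$. The image contains a
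  highest weight vector. By (2), then, $t$ attains an array with $i$-th
  row $(1/a,\dots,1/a,0,\dots,0)$. The average $x^0$ of these arrays
  over all pairs $(i,a)$ is regular. If $x$ is attained and
  $0 < \varepsilon < 1$ is rational, then
  $(1-\varepsilon)x + \varepsilon x^0$ is regular, and it is attained
  by (1).
\end{proof}

\subsection{The $G$-stable rank}

The following construction is Derksen's \cite[Proposition 2.3]{Der}.
Fix positive integers $d,m_1,\dots,m_k$, and let $\chi$ be the one
dimensional $G$-module $\bigotimes_i \det(V_i)^{\otimes m_i}$. Choose a
non-zero vector $z_0$ on the line $Kt^{\otimes d} \otimes \chi$, choose
a basis $u_i$ of each $V_i^*$, and put
\begin{equation}
  \label{eq:framed}
  z = (z_0,u_1,\dots,u_k) \in
  \bigl((\V^*)^{\otimes d} \otimes \chi\bigr)
  \oplus \bigoplus_i (V_i^*)^{n_i}.
\end{equation}
If the cocharacter $\gamma$ is diagonal in $e$, with weights $w_{i,a}$
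on the dual bases, then
\begin{equation}
  \label{eq:least-weight}
  m(z,\gamma) = \min\Bigl( \min_{i,a} w_{i,a},\
  d\min_{\supp(t,e)} \sum_i w_{i,a_i} - \sum_i m_i \sum_a w_{i,a} \Bigr).
\end{equation}

\begin{lem}
  \label{lem:framed}
  The vector $z$ is unstable if and only if
  $\rk_{(m_1/d,\dots,m_k/d)}(t) < 1$.
\end{lem}

\begin{proof}
  If \eqref{eq:least-weight} is positive, divide the $w_{i,a}$ by
  $\min_{\supp(t,e)} \sum_i w_{i,a_i}$ and use the resulting numbers in
  \eqref{eq:rank}. Conversely, suppose that some numbers $w_{i,a}$ make
  the sum in \eqref{eq:rank} less than $1$. Increase them slightly to
  positive rational numbers and clear denominators; this gives a
  cocharacter for which \eqref{eq:least-weight} is positive.
\end{proof}

Over the complex numbers, the next formula is known; see
\cite[\S 1.4]{Der} and \cite{SDW}.

\begin{prop}
  \label{prop:rank-formula}
  We have
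  $\displaystyle \rk_\alpha(t) = \max_{x \in \Delta(t)} \min_i \alpha_i/x_{i,1}$.
\end{prop}

\begin{proof}
  Let $x$ be attained, and take $B$ as in Proposition
  \ref{prop:criterion}(b). Let $e$ and $w$ be as in \eqref{eq:rank},
  and let $V_i(s)$ be the span of the $e_{i,a}$ with $w_{i,a} \le s$.
  The condition on $w$ says that $t$ vanishes on $\prod_i V_i(s_i)$
  whenever $\sum_i s_i < 1$. So this condition, like the sums
  $\sum_a w_{i,a}$, depends only on the filtrations $V_i(\cdot)$. Two
  filtrations of a vector space are split by a common basis; hence we
  may suppose that $e$ is adapted to $B$. Then $x \in \Omega(t,e)$, and
  \begin{equation*}
    1 \le \sum_{i,a} x_{i,a}w_{i,a}
    \le \Bigl(\max_i \frac{x_{i,1}}{\alpha_i}\Bigr)
    \sum_i \alpha_i \sum_a w_{i,a}.
  \end{equation*}
  This proves the inequality $\ge$. In particular $r = \rk_\alpha(t)$
  is positive.

  Now choose positive integers with $m_i/d \ge \alpha_i/r$. By Lemma
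  \ref{lem:framed}, $z$ is not unstable. So there is a non-constant
  invariant $F$, homogeneous in each of its $k+1$ arguments, with
  $F(z) \ne 0$. Its degree $s$ in the first argument is positive, since
  otherwise the scalars in $G$ would not fix $F$. Let $o$ be the basis
  vector of $\chi$ with $z_0 = t^{\otimes d} \otimes o$. For
  $u \in \bigoplus_i (V_i^*)^{n_i}$, define $f_u \in \Sym^{ds}\V$ by
  $f_u(\tau) = F(\tau^{\otimes d} \otimes o,u)$. Then
  $gf_u = \chi(g)^sf_{gu}$ for $g \in G$. Thus the $f_u$ span a
  $G$-module $M$. Expanding $f_u$ in monomials in the coordinates of
  $u$, we see that every weight $\lambda$ of $M$ satisfies
  $\lambda_{i,a} \le sm_i$.

  Since $F(z) \ne 0$, the image of $M$ in $R_{ds}(t)$ is non-zero, and
  so it contains a highest weight vector. Hence $t$ attains an array
  with $x_{i,1} \le m_i/d$ for all $i$. Let $m_i/d$ tend to
  $\alpha_i/r$. By compactness, there is $x \in \Delta(t)$ with
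  $x_{i,1} \le \alpha_i/r$ for all $i$, as required.
\end{proof}

We come now to the argument borrowed from \cite{McN}.

\begin{prop}
  \label{prop:symmetry}
  Let $\Gamma \subset G$ be a subgroup which fixes $t$, and let $N_i$
  be the least dimension of a non-zero quotient of the $\Gamma$-module
  $V_i$. If $t$ vanishes on $U_1 \times \cdots \times U_k$ for
  subspaces $U_i \subset V_i$, then
  \begin{equation*}
    \sum_i \frac{\codim U_i}{N_i} \ge 1.
  \end{equation*}
\end{prop}

Note that the $U_i$ are not assumed to be $\Gamma$-stable.

\begin{proof}
  Suppose not. Extend a basis of $U_i$ to one of $V_i$, and let
  $w_{i,a}$ be $0$ on the vectors in $U_i$ and $1$ on the others. This
  shows that $\rk_{(1/N_1,\dots,1/N_k)}(t) < 1$. Take
  $d = N_1\cdots N_k$ and $m_i = d/N_i$. By Lemma \ref{lem:framed}, the
  vector $z$ of \eqref{eq:framed} is unstable.

  Let $g \in \Gamma$. Then $gz$ is again a vector of the form
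  \eqref{eq:framed}, for another choice of $z_0$ and of the bases
  $u_i$. The right hand side of \eqref{eq:least-weight} does not
  involve these choices. Thus $m(gz,\gamma) = m(z,\gamma)$ for all
  $\gamma$, whence $gP_zg^{-1} = P_{gz} = P_z$. As a parabolic subgroup
  is its own normalizer, we find $\Gamma \subset P_z$.

  Choose $\gamma$ as in Theorem \ref{theorem:kempf}, so that
  $m(z,\gamma) > 0$ and $\Gamma \subset P(\gamma)$. Let $w_{i,a}$ now
  denote its weights on $V_i^*$; they are positive. Let $h_i$ be the
  largest of them. The weight space of weight $h_i$ in $V_i^*$ is
  stable under $P(\gamma)$. So it is dual to a non-zero
  $\Gamma$-quotient of $V_i$, and its dimension is at least $N_i$. It
  follows that
  \begin{equation*}
    \sum_i m_i \sum_a w_{i,a} \ge \sum_i m_iN_ih_i = d\sum_i h_i.
  \end{equation*}
  But then \eqref{eq:least-weight} gives $m(z,\gamma) \le 0$, a
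  contradiction.
\end{proof}

\subsection{Tilting modules and Steinberg modules}

For a dominant weight $\mu$, write $W(\mu)$ for the Weyl module and
$\nabla(\mu)$ for the induced module of highest weight $\mu$. A
$G$-module has a \emph{Weyl filtration}, respectively a \emph{good
filtration}, if it has a filtration with quotients of the first,
respectively the second, kind. It is \emph{tilting} if it has both. In
characteristic $0$ every module is tilting. We need the following facts
from \cite{Jan}.
\begin{enumerate}
\item[(T1)] A $B$-eigenvector of weight $\mu$ in a $G$-module is the
  image of the highest weight vector of $W(\mu)$ under a
  $G$-homomorphism. If $Y$ has a good filtration, then
  $\Ext^1_G(X,Y) = 0$ whenever $X$ has a Weyl filtration, and
  $\Ext^1_B(K_\mu,Y) = \Ext^1_G(W(\mu),Y) = 0$ whenever $\mu$ is
  dominant (II.2.13, II.4.7, II.4.13).
\item[(T2)] A tensor product of modules with good filtrations has a
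  good filtration (II.4.21). The class of tilting modules contains the
  exterior powers of the $V_i$, and it is closed under tensor products,
  duals and direct summands. Its indecomposable members are the modules
  $T(\mu)$, one for each dominant highest weight $\mu$. The module
  $T(\mu)$ contains $W(\mu)$, and the quotient has a Weyl filtration.
  If $\mu$ is a maximal weight of a tilting module, then $T(\mu)$ is a
  summand of that module (II.E.1--E.7).
\item[(T3)] Let $K$ have characteristic $p>0$, let $q = p^r$, and let
  $\rho$ be the array with rows $(n_i-1,\dots,1,0)$. The Steinberg
  module $\St_q = \nabla((q-1)\rho)$ is simple and tilting (II.3.18).
  The module $T(\mu)$ is projective for the $r$-th Frobenius kernel if
  and only if $\mu - (q-1)\rho$ is dominant (II.E.8). If $Y$ is tilting
  and $Y^{[r]}$ is its $r$-th Frobenius twist, then
  $\St_q \otimes Y^{[r]}$ is tilting (II.E.9).
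\end{enumerate}

\begin{lem}
  \label{lem:lift}
  Let $f \in \Sym^d\V$ be a $B$-eigenvector of weight $\lambda$. There
  are non-zero $\GL(V_i)$-modules $Z_i$ such that, with
  $Z = Z_1 \otimes \cdots \otimes Z_k$, the map $v \mapsto v \otimes f$
  lifts to a $B$-homomorphism
  \begin{equation*}
    \Phi: Z \otimes K_\lambda \to Z \otimes \V^{\otimes d}.
  \end{equation*}
\end{lem}

\begin{proof}
  Let $N$ be the kernel of $\V^{\otimes d} \to \Sym^d\V$. In
  characteristic $0$ take $Z = K$. Otherwise take $Z = \St_q$, with $q$
  so large that $(q-1)\rho + \nu$ is dominant for every weight $\nu$ of
  $N$. By the tensor identity and Kempf's vanishing theorem
  \cite[I.3.6, II.4.5]{Jan}, the module $Z \otimes N$ then has a
  filtration with quotients $\nabla((q-1)\rho+\nu)$. In either case,
  $Z^* \otimes Z \otimes N$ has a good filtration by (T2). The
  obstruction to lifting lies in
  $\Ext^1_B(K_\lambda, Z^* \otimes Z \otimes N)$, which is zero by (T1).
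\end{proof}

For the rest of this section we consider a single group $\GL(V)$, with
$\dim V = n$, and we write $|\nu|$ for the sum of the entries of a
weight $\nu$. The dimensions of indecomposable tilting modules are
expected to grow exponentially in some directions \cite{LW}. Tensoring
with a Steinberg module keeps this growth small. Steinberg modules are
used for a related count of summands in \cite{COT}.

\begin{lem}
  \label{lem:small}
  Let $\delta > 0$. There are a non-zero direct summand $Z$ of some
  tensor power of $V$ and a constant $C$ such that, for all $D \ge 0$,
  every indecomposable summand of $Z \otimes V^{\otimes D}$ has
  dimension at most $C\exp(\delta D)$.
\end{lem}

Before the proof, we recall one more fact. For a partition $\nu$ with
at most $n$ parts, let $c(\nu)$ be the multiplicity of $T(\nu)$ as a
summand of $V^{\otimes |\nu|}$. In characteristic $0$ it is always
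positive, and in characteristic $p$ it is positive exactly when no
non-zero part of $\nu$ occurs $p$ or more times \cite[\S 4]{Erd}. Thus
\begin{equation}
  \label{eq:distinct}
  c(\nu) \ge 1 \quad \text{if the non-zero parts of $\nu$ are distinct.}
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:small}]
  In characteristic $0$, take $Z = K$ and use Weyl's dimension formula.
  Otherwise take $Z = \St_q$, where $q = p^r$ and
  $(\log n)/q \le \delta$. By \eqref{eq:distinct}, it is a summand of a
  tensor power of $V$. A summand $T(\nu)$ of $Z \otimes V^{\otimes D}$
  is projective for the $r$-th Frobenius kernel, because $Z$ is. By
  (T3), $\nu - (q-1)\rho$ is therefore a partition of $D$. Write it as
  $\nu^0 + q\nu^1$, where $\nu^0$ and $\nu^1$ are partitions, and where
  the last entry and the consecutive differences of $\nu^0$ are less
  than $q$. Then $T(\nu)$ is a summand of the tilting module
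  $Z \otimes T(\nu^1)^{[r]} \otimes T(\nu^0)$, which has highest weight
  $\nu$. There are finitely many possibilities for $\nu^0$. Moreover,
  $T(\nu^1)$ is a summand of a tensor product of exterior powers of $V$
  of total degree $|\nu^1| \le D/q$, so that its dimension is at most
  $n^{D/q}$.
\end{proof}

\subsection{Modules for symmetric groups}

Let $\mu$ be a partition of $D$ with at most $n$ parts, and let $B$ be
a Borel subgroup of $\GL(V)$. The group $\Sg_D$ permutes the factors of
$V^{\otimes D}$, and it preserves the subspace
\begin{equation*}
  S^\mu = \Hom_B(K_\mu,V^{\otimes D}) \subset V^{\otimes D}.
\end{equation*}
This is the Specht module. The next statement is standard, but we
include the proof.

\begin{lem}
  \label{lem:head}
  Every non-zero $\Sg_D$-quotient of $S^\mu$ has dimension at least
  $c(\mu)$.
\end{lem}

\begin{proof}
  We may suppose that $c = c(\mu)$ is positive. The group algebra of
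  $\Sg_D$ maps onto $E = \End_{\GL(V)}(V^{\otimes D})$ by
  \cite[Theorem 4.1]{DP}, so that a quotient $L$ of $S^\mu$ is an
  $E$-module. Choose $\GL(V)$-homomorphisms
  $\iota_a:T(\mu) \to V^{\otimes D}$ and
  $\pi_a:V^{\otimes D} \to T(\mu)$, for $1 \le a \le c$, with
  $\pi_a\iota_b = \delta_{ab}\id$. Let $v \in T(\mu)$ be a non-zero
  vector of weight $\mu$.

  By (T1) and (T2), every element of $S^\mu$ has the form $\phi(v)$
  for a homomorphism $\phi:T(\mu) \to V^{\otimes D}$. Since
  $\phi(v) = (\phi\pi_1)(\iota_1v)$, the vector $\iota_1v$ generates
  $S^\mu$ over $E$. If $L \ne 0$, the image of this vector in $L$ is
  therefore non-zero. Applying the operators $\iota_1\pi_b$, we see
  that the images of $\iota_1v,\dots,\iota_cv$ in $L$ are linearly
  independent.
\end{proof}

\begin{prop}
  \label{prop:large}
  Let $y$ be a regular probability vector of length $n$. If $\mu$ runs
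  through partitions with at most $n$ parts such that
  $D = |\mu| \to \infty$ and $\mu/D \to y$, then
  \begin{equation*}
    c(\mu) \ge \exp\bigl(DH(y) - o(D)\bigr).
  \end{equation*}
\end{prop}

\begin{proof}
  Fix $\delta > 0$. We first show that every sufficiently large integer
  $D'$ has a partition $\nu$, with at most $n$ parts, for which
  $\bar\nu = \nu/D'$ satisfies
  \begin{equation}
    \label{eq:typical}
    \|\bar\nu - y\|_1 \le \sqrt{2\delta}
    \quad\text{and}\quad
    c(\nu) \ge \exp\bigl(D'(H(\bar\nu)-\delta)\bigr).
  \end{equation}
  Write $y^\nu = \prod_a y_a^{\nu_a}$, and for a module $Y$ put
  $\psi(Y) = \sum_\nu (\dim Y_\nu)y^\nu$. The function $\psi$ is
  additive and multiplicative, and $\psi(V) = 1$. Since $y$ is
  decreasing and $\nu$ is the highest weight of $T(\nu)$, we have
  $\psi(T(\nu)) \le y^\nu \dim T(\nu)$.

  Apply Lemma \ref{lem:small} with $\delta/2$ to obtain a summand $Z$
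  of $V^{\otimes D_0}$ and a constant $C$. Then
  $Z \otimes V^{\otimes (D'-D_0)}$ is a summand of $V^{\otimes D'}$,
  and decomposing it gives
  \begin{equation*}
    0 < \psi(Z) \le C\exp(\delta D'/2)\sum_{|\nu| = D'} c(\nu)y^\nu.
  \end{equation*}
  The sum has at most $(D'+1)^n$ terms. So if $D'$ is large, some $\nu$
  satisfies
  \begin{equation*}
    c(\nu) \ge y^{-\nu}\exp(-\delta D')
    = \exp\bigl(D'(H(\bar\nu) + I - \delta)\bigr),
  \end{equation*}
  where $I = \sum_a \bar\nu_a\log(\bar\nu_a/y_a) \ge 0$. On the other
  hand, $c(\nu)$ is at most the dimension of the $\nu$-weight space of
  $V^{\otimes D'}$, a multinomial coefficient which is at most
  $\exp(D'H(\bar\nu))$. Hence $I \le \delta$. Now \eqref{eq:typical}
  follows from Pinsker's inequality $\|\bar\nu-y\|_1^2 \le 2I$.

  Next fix $0 < \varepsilon < 1$, take
  $D' = \lfloor(1-\varepsilon)D\rfloor$, and put $\eta = \mu - \nu$.
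  Then $\|\eta/D - \varepsilon y\|_1 \le \sqrt{2\delta} + o(1)$. Since
  $y$ is regular, $\eta$ is strictly decreasing with positive entries,
  provided that $\delta$ is small in terms of $\varepsilon$ and $y$,
  and that $D$ is large. By (T2), $T(\mu)$ is a summand of
  $T(\nu) \otimes T(\eta)$. Using \eqref{eq:distinct}, we get
  \begin{equation*}
    c(\mu) \ge c(\nu)c(\eta) \ge c(\nu).
  \end{equation*}
  Letting $\delta$ tend to $0$ in \eqref{eq:typical}, we conclude that
  $\liminf D^{-1}\log c(\mu) \ge (1-\varepsilon)H(y)$. As $\varepsilon$
  is arbitrary, the Proposition follows.
\end{proof}

\section{Proof of the main theorem}

The Kronecker power $t^{\boxtimes D}$ is a tensor on the spaces
$V_i^{\otimes D}$, and it is fixed by the simultaneous action of
$\Sg_D$ on these spaces. As a linear form on
$\bigotimes_i V_i^{\otimes D} = \V^{\otimes D}$, it is just
$t^{\otimes D}$.

Suppose given an ordered basis $(e_a)$ of a space $V$ and a
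non-increasing probability vector $y$ with the same indices. We call
$e_{a_1} \otimes \cdots \otimes e_{a_D}$ a \emph{word}, and we call
$y_{a_1}\cdots y_{a_D}$ its \emph{probability}. For $\sigma > 0$, let
$V^{\otimes D}(y,\sigma)$ be the span of the words of probability at
least $\sigma$. Lowering an index does not lower the probability.
Consequently, this subspace depends only on the flag determined by the
basis.

\begin{prop}
  \label{prop:witness}
  Suppose that $t$ attains the regular array $x$. There are ordered
  bases of the $V_i$, an integer $d \ge 1$ and a constant $c > 0$ with
  the following property. For each positive multiple $D$ of $d$, there
  are $\Sg_D$-submodules $M_i \subset V_i^{\otimes D}$ such that
  \begin{enumerate}
  \item $t^{\boxtimes D}$ does not vanish on
    $M_1 \times \cdots \times M_k$,
  \item $M_i \subset V_i^{\otimes D}\bigl(x_i, c\exp(-DH(x_i))\bigr)$,
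    and
  \item every non-zero $\Sg_D$-quotient of $M_i$ has dimension at least
    $\exp(DH(x_i) - o(D))$, as $D \to \infty$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Take $B = \prod_i B_i$, $d$ and $f$ as in Proposition
  \ref{prop:criterion}(c), put $\lambda = dx$, and choose bases adapted
  to $B$. Let $Z$ and $\Phi$ be given by Lemma \ref{lem:lift}. The
  linear form $t^{\otimes d}$ on $\V^{\otimes d}$ factors through
  $\Sym^d\V$, where it is evaluation at $t$. Viewing $\Phi$ as a linear
  map defined on $Z$, we therefore have
  \begin{equation*}
    (\id_Z \otimes\, t^{\otimes d}) \circ \Phi = f(t)\id_Z.
  \end{equation*}
  Put $\Phi_1 = \Phi$ and
  $\Phi_j = (\Phi \otimes \id) \circ \Phi_{j-1}$. For $D = jd$, this
  gives a $B$-homomorphism
  $\Phi_j:Z \otimes K_{j\lambda} \to Z \otimes \V^{\otimes D}$ with
  \begin{equation*}
    (\id_Z \otimes\, t^{\otimes D}) \circ \Phi_j = f(t)^j\id_Z \ne 0.
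  \end{equation*}
  We emphasize that $Z$ does not depend on $j$.

  Let $A_i$ be the $B_i$-module
  $Z_i^* \otimes Z_i \otimes K_{j\lambda_i}$, put
  $E_i = \Hom_{B_i}(A_i,V_i^{\otimes D})$, and let $M_i$ be the sum of
  the images of the members of $E_i$. This is an $\Sg_D$-submodule of
  $V_i^{\otimes D}$. By adjunction, $\Phi_j$ determines an element of
  \begin{equation*}
    \Hom_B(A_1 \otimes \cdots \otimes A_k,\V^{\otimes D})
    = E_1 \otimes \cdots \otimes E_k.
  \end{equation*}
  Its image lies in $M_1 \otimes \cdots \otimes M_k$ and is not
  annihilated by $t^{\otimes D}$. This proves (1).

  Each weight of $A_i$, and so each weight of $M_i$, has the form
  $\mu = Dx_i + \nu$, where $\nu$ belongs to the fixed finite set of
  weights of $Z_i^* \otimes Z_i$. A word of weight $\mu$ has
  probability $x_i^\nu\exp(-DH(x_i))$. So (2) holds, with $c$ the least
  of the numbers $x_i^\nu$.

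  Since the scalars of $\GL(V_i)$ act trivially on $Z_i^* \otimes Z_i$
  for the modules $Z_i$ chosen in Lemma \ref{lem:lift}, these weights
  satisfy $|\mu| = D$. Since $x_i$ is regular, they are all partitions
  once $D$ is large. By (T1), we then have
  $\Ext^1_{B_i}(A,V_i^{\otimes D}) = 0$ for every subquotient $A$ of
  $A_i$. Thus a composition series of $A_i$ gives a filtration of the
  $\Sg_D$-module $E_i$ whose quotients are the modules $S^\mu$, for
  $\mu$ a weight of $A_i$.

  Let $L$ be a simple quotient of $M_i$. As $M_i$ is a quotient of a
  direct sum of copies of $E_i$, there is a surjection $E_i \to L$.
  Considering the smallest term of the filtration with non-zero image,
  we see that $L$ is a quotient of one of these modules $S^\mu$. Since
  $\mu - Dx_i$ is bounded, (3) follows from Lemma \ref{lem:head} and
  Proposition \ref{prop:large}.
\end{proof}

\begin{proof}[Proof of part (1) of Theorem \ref{theorem:main}]
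  The tensor $t_0 \boxtimes t_0'$ is a restriction of $t \boxtimes t'$.
  So by Lemma \ref{lem:regular}(2) and (3), we may suppose that $t$ and
  $t'$ are concise. The array $x \otimes x'$ depends continuously on
  $x$ and $x'$, and $\Delta(t \boxtimes t')$ is closed. By Lemma
  \ref{lem:regular}(4), we may therefore suppose that $x$ and $x'$ are
  regular and attained.

  Put $y = x \otimes x'$ and $Y_i = V_i \otimes V_i'$, and note that
  $H(y_i) = H(x_i) + H(x_i')$. Apply Proposition \ref{prop:witness} to
  $t$ and to $t'$. We obtain bases $(e_{i,a})$ and $(e'_{i,b})$, and
  modules $M_i$ and $M_i'$ for all $D$ in an infinite set of integers.
  Order the basis $e_{i,a} \otimes e'_{i,b}$ of $Y_i$ so that the
  numbers $x_{i,a}x'_{i,b}$ do not increase. These ordered bases
  determine a Borel subgroup $B$ of $\prod_i \GL(Y_i)$. Identify
  $Y_i^{\otimes D}$ with $V_i^{\otimes D} \otimes (V_i')^{\otimes D}$.
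  By Proposition \ref{prop:witness}(2), there is a constant $c>0$ with
  \begin{equation}
    \label{eq:likely}
    M_i \otimes M_i' \subset Y_i^{\otimes D}(y_i,\sigma_i),
    \quad \text{where } \sigma_i = c\exp(-DH(y_i)).
  \end{equation}

  Let $\tau$ be the restriction of
  $(t \boxtimes t')^{\boxtimes D} = t^{\boxtimes D} \boxtimes (t')^{\boxtimes D}$
  to the spaces $M_i \otimes M_i'$. It is non-zero by Proposition
  \ref{prop:witness}(1), and it is fixed by
  $\Gamma = \Sg_D \times \Sg_D$. Since $K$ is algebraically closed, a
  simple $\Gamma$-module has the form $L \otimes L'$ with $L$ and $L'$
  simple, and
  \begin{equation*}
    \Hom_\Gamma(M_i \otimes M_i',L \otimes L')
    = \Hom_{\Sg_D}(M_i,L) \otimes \Hom_{\Sg_D}(M_i',L').
  \end{equation*}
  So by Proposition \ref{prop:witness}(3), the least dimension $N_i$ of
  a non-zero $\Gamma$-quotient of $M_i \otimes M_i'$ satisfies
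  \begin{equation}
    \label{eq:quotients}
    N_i \ge \exp\bigl(DH(y_i) - o(D)\bigr).
  \end{equation}

  We now verify condition (b) of Proposition \ref{prop:criterion} for
  $t \boxtimes t'$, $y$ and $B$. Suppose, on the contrary, that
  $y \notin \Omega(t \boxtimes t',e'')$ for some system $e''$ adapted
  to $B$. Choose a linear function, with coefficients $w_{i,s}$, which
  is larger at every point of this convex set than it is at $y$. After
  adding a constant to each row of $w$ and rescaling, we have
  \begin{equation}
    \label{eq:separate}
    \sum_s y_{i,s}w_{i,s} = 0 \ \text{ for each $i$}, \qquad
    \sum_i w_{i,s_i} \ge k \ \text{ on } \supp(t \boxtimes t',e'').
  \end{equation}
  Neither $e''$ nor $w$ depends on $D$.

  From now on, words in $Y_i^{\otimes D}$ are formed from $e''$. As we
  have noted, this does not change the right hand side of
  \eqref{eq:likely}. Define the \emph{score} of the word with indices
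  $s_1,\dots,s_D$ to be $\sum_j w_{i,s_j}$. The score of a random word
  is a sum of $D$ independent, identically distributed, bounded random
  variables of mean zero. By Hoeffding's inequality, there is
  $\kappa > 0$, independent of $D$ and $i$, such that the words of
  score at least $D$ have total probability at most $\exp(-\kappa D)$.
  Let $J_i$ be the set of words of score at least $D$ and probability
  at least $\sigma_i$. Then
  \begin{equation}
    \label{eq:few}
    |J_i| \le c^{-1}\exp\bigl(DH(y_i) - \kappa D\bigr).
  \end{equation}

  Let $U_i$ consist of the vectors of $M_i \otimes M_i'$ in which no
  word of $J_i$ occurs. Its codimension in $M_i \otimes M_i'$ is at
  most $|J_i|$. By \eqref{eq:likely}, every vector of $U_i$ is a linear
  combination of words of score less than $D$. On the other hand, if
  $(t \boxtimes t')^{\boxtimes D}$ is non-zero on a $k$-tuple of words,
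  then their scores add up to at least $kD$, by \eqref{eq:separate}.
  Hence $\tau$ vanishes on $U_1 \times \cdots \times U_k$.

  Apply Proposition \ref{prop:symmetry} to $\tau$ and to the image of
  $\Gamma$ in $\prod_i \GL(M_i \otimes M_i')$. In view of
  \eqref{eq:quotients} and \eqref{eq:few}, it gives
  \begin{equation*}
    1 \le \sum_i \frac{|J_i|}{N_i} \le \exp\bigl(-\kappa D + o(D)\bigr).
  \end{equation*}
  This is absurd for large $D$. So condition (b) holds, and
  $t \boxtimes t'$ attains $y$.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{theorem:main}]
  Since $K$ is perfect, the $G$-stable rank is unchanged when $K$ is
  replaced by its algebraic closure \cite[Theorem 2.5]{Der}. So we may
  suppose that $K$ is algebraically closed. By Proposition
  \ref{prop:rank-formula}, there are $x \in \Delta(t)$ and
  $x' \in \Delta(t')$ such that
  \begin{equation*}
    \alpha_i/x_{i,1} \ge \rk_\alpha(t) \quad\text{and}\quad
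    \beta_i/x'_{i,1} \ge \rk_\beta(t') \quad \text{for all } i.
  \end{equation*}
  By part (1), the array $x \otimes x'$ lies in
  $\Delta(t \boxtimes t')$. The first entry of its $i$-th row is
  $x_{i,1}x'_{i,1}$. A second application of Proposition
  \ref{prop:rank-formula} now gives
  \begin{equation*}
    \rk_{\alpha\beta}(t \boxtimes t')
    \ge \min_i \frac{\alpha_i\beta_i}{x_{i,1}x'_{i,1}}
    \ge \rk_\alpha(t)\rk_\beta(t'). \qedhere
  \end{equation*}
\end{proof}

\end{document}
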